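# On Register Automata for Data Languages Definable in First-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which languages of deterministic one-way register automata are definable in first-order logic with order and data equality, and which are accepted by pebble automata.

Such a language is first-order definable if and only if it is aperiodic. Thus the theorem of Schützenberger, McNaughton and Papert holds for all deterministic register automata. We deduce that first-order definability is decidable for this model, and show that it is EXPSPACE-complete. The same proof shows that the language is accepted by a pebble automaton if and only if it has finitely many periods. In particular, no pebble automaton can simulate a certain deterministic automaton with one register.

## 1 Introduction

For words over a finite alphabet, the relation between automata and logic is well understood.

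1. *Models.* Two-way motion and nested pebbles add no power to deterministic one-way automata.
2. *Definability.* A regular language is definable in first-order logic exactly when it is aperiodic, that is, when no word cyclically permutes two or more states of its minimal automaton [Sch65, MP71].
3. *Effectiveness.* This condition is decidable, and is PSPACE-complete for deterministic automata [CH91].

In verification and in XML processing, a position often carries a *data value* from an infinite domain, such as a process identifier or a key. One would like a theory of the same quality for such *data words*, when values can only be compared for equality. Tan [Tan10] lists the properties that such a theory should have. One of them is robustness: a class of languages should have equivalent descriptions by automata, by logic and by algebra.

We briefly recall what is known. Register automata (RA) were introduced by Kaminski and Francez [KF94]. Neven, Schwentick and Vianu [NSV04] compared them with pebble automata (PA) and with first-order logic (FO). Every FO language is a PA language, while FO and RA are incomparable. Emptiness is decidable for one-way nondeterministic RA and undecidable for FO and PA. Decidable restrictions include two-variable logic [BDMSS11] and top view weak PA [Tan10]. A variant of monadic second-order logic matching nondeterministic RA was recently proposed in [Pió26]. Two basic questions about the three formalisms remained.

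The first is which register automata define first-order languages. Benedikt, Ley and Puppis [BLP10] showed that this is undecidable for several variants of RA. For deterministic one-way RA (DRA), they decided definability in a logic with local data comparisons and obtained partial results for richer logics. Bojańczyk [Boj13] proved that aperiodicity characterizes FO among the languages whose syntactic monoid is orbit-finite; see also [CLP15]. These are the languages of *single-use* register automata [BS20]. They form a proper subclass of the DRA languages, which does not even contain "the first value occurs again". To our knowledge, both the characterization and the decision problem have remained open for general DRA.

The second question, asked in [NSV04], is whether pebble automata can simulate one-way register automata. Tan [Tan13] showed that *weak* PA cannot, using a pointer-chasing language $\mathcal R^+$. We know of no earlier unconditional answer for unrestricted PA.

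We answer both questions with one invariant. Call $n$ a *period* of a language if some word cyclically permutes $n$ states of its minimal automaton, which in general has infinitely many states. We prove the following for every DRA language $L$.

- $L$ is definable in FO if and only if its only period is $1$. Deciding this is EXPSPACE-complete.
- $L$ is accepted by a PA if and only if it has finitely many periods. The language $\mathcal R^+$ has every period, so no PA accepts it.

The work lies in constructing the formulas. The classical theorem gives a separate sentence for each finite set of data values, with no bound on its size. The usual inductions on the syntactic monoid do not give a single sentence, since the action of a word can depend on arbitrarily many of its values. We use an induction on the number of stored values that a formula has not yet located. If this number cannot be reduced, then many runs can replace their values without merging. By the symmetry of the data domain, such runs can be permuted arbitrarily, which produces a forbidden period.

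Section 2 fixes the models. Section 3 states the two characterizations and proves that the conditions are necessary. Section 4 shows how periods arise from symmetry, and Section 5 constructs the formulas. Section 6 treats the decision problem, and Section 7 lists what remains open. Two supporting proofs are given in the appendices.

## 2 Models of computation

Let $\Sigma$ be a finite set of labels and $\mathfrak D$ a countably infinite set of data values. A *data word* is a finite sequence $w=w_1\cdots w_n$ over $\Sigma\times\mathfrak D$. We write $w(s,t]$ for $w_{s+1}\cdots w_t$.

A *permutation* of $\mathfrak D$ is always assumed to move only finitely many values. Permutations act on words, languages, tuples and sets in the natural way. The *orbit* of an object $z$ is the set of all $\pi(z)$. A set $S\subseteq\mathfrak D$ *supports* $z$ if every permutation that fixes $S$ pointwise fixes $z$.

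We use the standard fact that an object with a finite support has a least finite support $\operatorname{supp}(z)$ [GP02]. It follows that $\operatorname{supp}(\pi(z))=\pi(\operatorname{supp}(z))$, and that $\operatorname{supp}(f(z))\subseteq\operatorname{supp}(z)$ for every function $f$ that commutes with permutations.

### 2.1 Register automata

**Definition 1.** A *deterministic one-way register automaton* (DRA) with $k\ge1$ registers is a system $\mathcal A=\langle\Sigma,Q,q_0,F,\delta\rangle$. Here $Q$ is a finite set of states, $q_0\in Q$ is initial, $F\subseteq Q$ is the set of final states, and
$$\delta:Q\times\Sigma\times2^{\{1,\dots,k\}}\to Q\times2^{\{1,\dots,k\}}.$$
The registers are initially empty. Suppose that $\mathcal A$ reads $(\sigma,a)$ in state $q$, that $V$ is the set of registers holding $a$, and that $\delta(q,\sigma,V)=(q',I)$. Then $\mathcal A$ enters $q'$ and writes $a$ into the registers in $I$. A word is accepted if the last state is final.

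As an input to an algorithm, $\delta$ is given by a table. Omitted entries lead to a rejecting sink and leave the registers unchanged.

Let $L=L(\mathcal A)$. A *residual* of $L$ is a language $x^{-1}L=\{y:xy\in L\}$. The residuals are the states of the minimal automaton of $L$; see [BKL14]. A word $u$ acts on them by $p\cdot u=u^{-1}p$, and it acts on tuples and sets of residuals elementwise. Since $L$ is invariant under permutations, permutations map residuals to residuals, and
$$\pi(p)\cdot\pi(u)=\pi(p\cdot u).$$

Every residual is the language accepted from some reachable configuration of $\mathcal A$. So its support has at most $k$ elements, and the number $\kappa$ of orbits of residuals satisfies $\kappa\le|Q|(k+1)^k$.

In each orbit $o$, fix a residual $p_o$ and a tuple $\bar a_o$ listing its support. For a repetition-free tuple $\bar a$ of the same length, put $o(\bar a)=\pi(p_o)$, where $\pi(\bar a_o)=\bar a$. This does not depend on the choice of $\pi$. Every residual has the form $o(\bar a)$, its support consists of the entries of $\bar a$, and $\pi(o(\bar a))=o(\pi(\bar a))$. In particular, a set of at most $g$ values, where $g\ge1$, supports at most $\kappa g^k$ residuals.

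**Definition 2.** A number $n\ge1$ is a *period* of $L$ if there are a word $u$ and distinct residuals $p_0,\dots,p_{n-1}$ with $p_i\cdot u=p_{(i+1)\bmod n}$ for all $i$. The language is *aperiodic* if $1$ is its only period.

**Lemma 3.** *Let $L$ be a DRA language and let $\nu\ge1$. All periods of $L$ divide $\nu$ if and only if, for all words $x,u,y$,*
$$xu^jy\in L\iff xu^{j+\nu}y\in L\qquad\text{for all sufficiently large }j.\tag{1}$$

**Proof.** The residuals $(xu^j)^{-1}L$ are supported by the values of $xu$, so there are finitely many of them. They eventually cycle, and the length of the cycle is a period. This proves one direction.

Conversely, take $u$ and $p_0,\dots,p_{n-1}$ as in Definition 2, with $p_0=x^{-1}L$. For each $y$, apply (1) to a large multiple $j$ of $n$. This gives $p_0=p_{\nu\bmod n}$, so $n$ divides $\nu$. ∎

**Example 4.** Let $\Sigma$ be a singleton, so that labels can be omitted. The language "the first value occurs again" is aperiodic. The language "the first value occurs an even number of times" has the periods $1$ and $2$.

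The language $\mathcal R^+$ of [Tan10, Tan13] consists of the words
$$c_0c_1\;v_1\;c_1c_2\;v_2\;\cdots\;v_{l-1}\;c_{l-1}c_l\qquad(l\ge1)$$
in which $c_i\ne c_{i+1}$ and $c_i$ does not occur in $v_i$. A DRA with one register accepts it: it waits for the stored value to reappear, and then stores the next value.

Take distinct values $c,a_1,b_1,\dots,a_n,b_n$, and let
$$u=a_1b_1\,a_2b_2\cdots a_nb_n\;\;b_1a_2\,b_2a_3\cdots b_na_1.$$
If the automaton waits for $a_i$ before reading $u$, then it waits for $a_{i+1}$ afterwards, where $a_{n+1}=a_1$. Thus $ca_1u^ja_1c\in\mathcal R^+$ exactly when $n$ divides $j$. The residuals after $ca_1u^j$, for $0\le j<n$, are distinct and form a cycle. Hence every positive integer is a period of $\mathcal R^+$.

### 2.2 First-order logic

The variables of FO range over the positions of a data word. The atomic formulas are $\sigma(z)$, $z<z'$ and $z\sim z'$. The last one says that the two positions carry the same value.

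The logic FO+Reg also has *regular quantifiers*, which are the one-variable monoid quantifiers of [BIS90]. Such a quantifier is specified by a finite monoid $M$, a subset $M_0\subseteq M$ and a map $h:\{0,1\}^l\to M$. It binds a variable $z$ in formulas $\psi_1,\dots,\psi_l$, which may have other free variables. The resulting formula holds in $w$ if
$$\prod_{z=1}^{|w|}h\big(\psi_1(z),\dots,\psi_l(z)\big)\in M_0.$$
The existential quantifier is the special case $M=(\{0,1\},\max)$.

### 2.3 Pebble automata

By a PA we mean a two-way nondeterministic strong pebble automaton [NSV04]. It has a finite control and a bounded stack of pebbles, and it works on the input word between end markers. The top pebble is the head.

A transition depends on the state, the label under the head, the set of lower pebbles at the position of the head, and the set of lower pebbles that see the same value as the head. It may keep the head in place, move it one step, place a new pebble at the left end, or lift the top pebble. The automaton accepts by reaching a final state. Weak PA and top view weak PA can be simulated in this model.

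**Proposition 5.** *A data language is accepted by a PA if and only if it is definable in FO+Reg.*

This is essentially a reformulation of the determinization of PA in [NSV04]. Appendix A gives a proof.

## 3 Definability and non-definability of DRA languages

**Theorem 6.** *A DRA language is definable in FO if and only if it is aperiodic.*

**Theorem 7.** *For a DRA language $L$, the following are equivalent.*

1. *$L$ is accepted by a PA.*
2. *$L$ has finitely many periods.*
3. *Some integer $m\ge2$ is not a period of $L$.*

Together with Example 4, Theorem 7 answers the question of [NSV04].

**Corollary 8.** *The language $\mathcal R^+$ is accepted by a DRA with one register, and by no PA.*

In the rest of this section we prove that the conditions on periods are necessary. We use the usual pumping argument for formulas. Its constants do not depend on the number of values in the words.

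**Lemma 9.** *For every formula $\varphi$ of FO+Reg there are $\theta\ge0$ and $\nu\ge1$, with $\nu=1$ if $\varphi$ is in FO, such that*
$$xu^jy\models\varphi\iff xu^{j+\nu}y\models\varphi$$
*for all words $x,u,y$, all $j\ge\theta$, and all assignments of the free variables to positions in $x$ or $y$.*

**Proof.** For atomic formulas take $\theta=0$ and $\nu=1$. For Boolean combinations take the largest $\theta$ and the product of the numbers $\nu$.

Consider a quantifier with monoid $M$, and let $\theta',\nu'$ work for all the formulas $\psi_i$ under it. Choose $e,f\ge1$ such that $\mu^e=\mu^{e+f}$ for all $\mu\in M$. For the existential quantifier take $e=f=1$. Put $\theta=2\theta'+e\nu'$ and $\nu=f\nu'$.

Given $j\ge\theta$, write $j=\theta'+e\nu'+\theta''$, so that $\theta''\ge\theta'$. Let $x'=xu^{\theta'}$, $v=u^{\nu'}$ and $y'=u^{\theta''}y$, and consider the words $x'v^cy'$ for $c\ge1$.

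By induction, the truth of $\psi_i$ at a fixed position of $x'$ or $y'$ does not depend on $c$. At a fixed offset in a copy of $v$, it depends neither on $c$ nor on the copy. To see this, apply the induction hypothesis to the power of $u$ on each side of that copy.

The product computed by the quantifier is therefore $\mu_1\mu^c\mu_2$, where $\mu_1,\mu,\mu_2$ do not depend on $c$. It is the same for $c=e$ and for $c=e+f$. ∎

Lemmas 3 and 9 give the "only if" part of Theorem 6. With Proposition 5, they also give (1)⇒(2) in Theorem 7. The implication (2)⇒(3) is trivial. The two remaining implications follow from Theorem 14 below and Proposition 5.

**Remark 10.** Theorem 6 fails for the neighbouring models, if aperiodicity is read as condition (1) with $\nu=1$.

- *Alternation or pebbles.* The words of even length with pairwise distinct values are accepted by a weak 2-PA, and hence by an alternating one-register automaton [Tan10]. Condition (1) holds, since no word of the language contains a nonempty square. The language is not in FO, because on these words $\sim$ is equality of positions, and FO cannot define even length.
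- *Ordered data.* The same argument applies to the strictly increasing words of even length. A DRA with order tests accepts them.
- *Nondeterminism.* Use four labels to write a value $a$, a list of edges $(b_i,c_i)$, and a value $a'$. A nondeterministic RA can check that some subsequence of the list is a path from $a$ to $a'$. Inserting edges preserves membership, so (1) holds. Given bits $z_1,\dots,z_n$, list the edges from $(i-1,e)$ to $(i,e\oplus z_i)$, for $e\in\{0,1\}$, in order of $i$. Take $a=(0,0)$ and $a'=(n,0)$. An FO definition would give constant-depth circuits of polynomial size for parity, contrary to [FSS84].

## 4 Periods and sunflowers

Fix a DRA language $L$, with $k$ and $\kappa$ as in Subsection 2.1. We begin with a standard consequence of the fact that permutations have finite order.

**Lemma 11.** *Let $X$ be a tuple or a finite set of residuals. If $X\cdot u=\pi(X)$, then $\pi(X)\cdot v=X$ for some word $v$.*

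**Proof.** We have $\pi^i(X)\cdot\pi^i(u)=\pi^{i+1}(X)$ for all $i$. If $\pi$ has order $l$, take $v=\pi(u)\pi^2(u)\cdots\pi^{l-1}(u)$. ∎

For an $m$-tuple $\bar p$ of residuals, let $C(\bar p)$ be its strongly connected component. It consists of the tuples $\bar q$ such that $\bar p\cdot u=\bar q$ and $\bar q\cdot v=\bar p$ for some words $u,v$. The map $C$ commutes with permutations, so we can define
$$\operatorname{core}(\bar p)=\operatorname{supp}(C(\bar p)).$$
The core has the following properties.

- **(C1)** If $\bar q\in C(\bar p)$, then $\operatorname{core}(\bar p)=\operatorname{core}(\bar q)\subseteq\operatorname{supp}(\bar q)$. In particular, the core has at most $mk$ elements.
- **(C2)** $\operatorname{core}(\pi(\bar p))=\pi(\operatorname{core}(\bar p))$.
- **(C3)** Reordering the entries of $\bar p$ does not change the core. Indeed, a reordering is a bijection on $m$-tuples that commutes with both words and permutations.

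A *sunflower* of size $m$ is a tuple $(o(\bar a_1),\dots,o(\bar a_m))$ of distinct residuals from one orbit, together with a set $J$ of coordinates, such that:

- the tuples $\bar a_1,\dots,\bar a_m$ agree on $J$;
- the sets $P_i$ of entries of $\bar a_i$ outside $J$ are pairwise disjoint.

The sets $P_i$ are the *petals*. The next lemma is the sunflower argument of Erdős and Rado [ER60]. Put
$$N(m,g)=\kappa\,\big(k(g+mk)\big)^k.$$

**Lemma 12.** *Let $Y$ be a set of at most $g$ values. Any set of more than $N(m,g)$ residuals contains a sunflower of size $m$ whose petals are disjoint from $Y$.*

**Proof.** Let $K=k(g+mk)$. More than $K^k$ of the residuals lie in one orbit. Choose a tuple representing each of them. We show, by induction on $l\le k$, that any set of more than $K^l$ repetition-free $l$-tuples contains $m$ tuples of the required shape. For $l=0$ there is no such set.

For $l\ge1$, take a maximal collection of tuples whose sets of entries are disjoint from each other and from $Y$. If it has at least $m$ members, take $J=\emptyset$. Otherwise, every tuple contains one of the at most $g+mk$ values that occur in $Y$ or in the collection. So more than $K^{l-1}$ tuples have the same value at the same coordinate. Delete this coordinate, apply the induction hypothesis, and add the coordinate to $J$. ∎

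**Lemma 13.** *Let $\bar p=(p_1,\dots,p_m)$ be a sunflower. If one of its petals is disjoint from $\operatorname{core}(\bar p)$, then $m$ is a period of $L$.*

**Proof.** Let $\pi$ map each petal $P_i$ to $P_{i+1}$ coordinate by coordinate, with indices taken modulo $m$, and fix all other values. Then $\pi(\bar p)=(p_2,\dots,p_m,p_1)$.

By (C2) and (C3), $\pi$ maps $\operatorname{core}(\bar p)$ onto itself. Since one petal is disjoint from the core, all petals are. So $\pi$ fixes the core pointwise, and therefore $\pi(C(\bar p))=C(\bar p)$. In particular $\pi(\bar p)\in C(\bar p)$, and some word maps $(p_1,\dots,p_m)$ to $(p_2,\dots,p_m,p_1)$. ∎

## 5 From automata to formulas

**Theorem 14.** *Let $L$ be a DRA language. If some $m\ge2$ is not a period of $L$, then $L$ is definable in FO+Reg. If $L$ is aperiodic, then it is definable in FO.*

This section proves both statements together. Fix a number $m\ge2$ that is not a period. If $L$ is aperiodic, "formula" and "definable" refer to FO. Otherwise they refer to FO+Reg. The two cases differ only in Lemma 15.

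"Bounded" means bounded by a number that depends neither on the input word nor on the values of parameters.

### 5.1 Runs and their certification

Let $w$ be a nonempty data word. Its *times* are $0,\dots,|w|$. In this section we consider only values that occur in $w$, and residuals supported by these values.

Times, values and residuals can be coded by bounded tuples of positions with a tag from a finite set. The residual $o(\bar a)$, for example, is coded by the tag $o$ and positions carrying $\bar a$. Formulas can therefore quantify over these objects, and over bounded tuples and sets of them. Codes are ordered lexicographically, so a formula can select the member with the least code from a nonempty definable set.

Every permutation-invariant relation on a bounded number of residuals, letters and values is definable. Indeed, its truth depends only on the tags, the labels and the equalities between the values in the codes. This covers $p=q$, $p\cdot w_t=q$ and $a\in\operatorname{supp}(p)$.

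A *run* on an interval $[\alpha,\beta]$ of times is a sequence of residuals $r(\alpha),\dots,r(\beta)$ with $r(t)=r(t-1)\cdot w_t$. It may start in any residual. We write $r[s,t]$ for its restriction to $[s,t]$. Two runs that agree at some time agree at all later common times.

A formula $\varphi(s,p,t,q)$ is *sound* if, in every word, it implies $s\le t$ and $p\cdot w(s,t]=q$. It *certifies* a run $r$ on $[\alpha,\beta]$ if $\varphi(s,r(s),t,r(t))$ holds whenever $\alpha\le s\le t\le\beta$. Our goal is a sound formula that certifies all runs. We use three observations.

- **Composition.** For sound $\varphi$ and $\psi$, let $\varphi;\psi$ say that one gets from $(s,p)$ to $(t,q)$ by $\varphi$, or by $\psi$, or by $\varphi$ followed by one letter and then $\psi$. This formula is sound. It certifies $r$ if, for some $t$, $\varphi$ certifies $r[\alpha,t]$ and $\psi$ certifies $r[t+1,\beta]$. Either part may be empty. We write $\mathrm{id}$ for the formula $s=t\wedge p=q$.
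- **Quantification over certified runs.** A run certified by a sound $\varphi$ is coded by $(\alpha,r(\alpha),\beta)$. The residual $r(t)$ is the unique $q$ with $\varphi(\alpha,r(\alpha),t,q)$, and the set of these codes is definable. So formulas can quantify over such runs and refer to their residuals.
- **Parameters.** Suppose that $\varphi$ has extra free variables and is sound for all their values. Quantifying them existentially gives a sound formula. It certifies every run that $\varphi$ certifies for some values of the parameters.

### 5.2 Runs through bounded sets

We first treat runs that have boundedly many possible residuals at each time. The proof adapts the classical induction on the rank of a transformation. It is related to the orbit-finite case studied in [Boj13].

**Lemma 15.** *Suppose that a formula with parameters defines, for each time $t$, a set $X_t$ of at most $W$ residuals, where $W$ is a constant. Call $r$ an $X$-run if $r(t)\in X_t$ throughout its interval. Then some sound formula certifies all $X$-runs.*

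**Proof.** For FO+Reg, number the members of $X_t$ in the order of their least codes. The letter $w_t$ induces a definable partial map on $\{1,\dots,W\}$. It sends the number of $p\in X_{t-1}$ to the number of $p\cdot w_t$, provided that this residual lies in $X_t$. A regular quantifier computes the product of these maps between any two times.

Now let $L$ be aperiodic. We construct an FO formula in two steps.

*Step 1: bijective intervals.* Call $[s,t]$ *bijective* if $w_\tau$ maps $X_{\tau-1}$ bijectively onto $X_\tau$ whenever $s<\tau\le t$. Let $\gamma(s,p,t,q)$ state the following.

- $s\le t$, the interval $[s,t]$ is bijective, and $p\in X_s$.
- The sets $X_s$ and $X_t$ lie in the same orbit.
- Some word $u$ satisfies $X_s\cdot u=X_t$ and $p\cdot u=q$.

The last two conditions are permutation-invariant properties of $(X_s,p,X_t,q)$. So $\gamma$ can be written in FO.

To see that $\gamma$ is sound, use Lemma 11 to find $v$ with $X_t\cdot v=X_s$. Both $uv$ and $w(s,t]\,v$ permute $X_s$. By aperiodicity, both fix it pointwise. Since $v$ is injective on $X_t$, we get $p\cdot w(s,t]=p\cdot u=q$.

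Let $l$ be the number of orbits of sets of at most $W$ residuals. Every bijective interval $[s,t]$ splits into at most $l$ consecutive intervals whose first and last sets lie in the same orbit. To find them, cut after the last time at which the orbit of $X_s$ occurs, and repeat. So the composition of $l$ copies of $\gamma$ certifies all $X$-runs on bijective intervals.

*Step 2: arbitrary intervals.* Let $E(s,t)$ be the set of last residuals of the $X$-runs on $[s,t]$. Call $|E(s,t)|$ the *rank* of $[s,t]$. Passing to a subinterval cannot decrease the rank.

For $j=W+1,W,\dots,1$ we construct a sound formula $\varphi_j$ that certifies all $X$-runs on intervals of rank at least $j$. We start with $\varphi_{W+1}=\mathrm{false}$, and $\varphi_1$ will prove the lemma.

Suppose that $\varphi_{j+1}$ is given. Let $s(t)$ be the largest $s\le t$ such that $[s,t]$ has rank at most $j$. The formula $\mathrm{id};\varphi_{j+1}$ certifies all $X$-runs on $[s,t]$ when $s\ge s(t)$. If $s(t)$ does not exist, it does so for every $s$. So $s(t)$ is unchanged if ranks are computed using only these certified runs. Hence both $s(t)$ and
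$$X'_t=E(s(t),t)$$
are definable. We put $X'_t=\emptyset$ if $s(t)$ does not exist.

Let $r$ be an $X$-run on an interval $[\alpha,\beta]$ of rank exactly $j$. Let $t_0$ be the first time such that $[\alpha,t_0]$ has rank $j$. Then $\varphi_{j+1}$ certifies $r[\alpha,t_0-1]$.

For $t_0\le t\le\beta$ we have $s(t)\ge\alpha$, and so $E(\alpha,t)\subseteq X'_t$. The first set has $j$ elements and the second has at most $j$, so they are equal. For $t_0\le t<\beta$ we also have $E(\alpha,t+1)\subseteq E(\alpha,t)\cdot w_{t+1}$. Thus $[t_0,\beta]$ is bijective for $X'$, and $r[t_0,\beta]$ is an $X'$-run.

We obtain $\varphi_j$ by composing $\varphi_{j+1}$ with the formula of Step 1 for $X'$. ∎

### 5.3 Guides and patterns

In general there are no bounded sets $X_t$ containing all runs. We approach them through *guides*. For each time, a guide names a few earlier times and a few values. We then count how many values of a run the guide fails to name.

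**Definition 16.** A *guide* of width $g\ge1$ consists of a sound formula $\varphi$, and formulas with parameters that define, for each time $t$,

- a set $T_t\subseteq[0,t]$ of at most $g$ times, and
- a set $Y_t$ of at most $g$ values.

Put $e(t)=\min T_t$, with $e(t)=-1$ if $T_t$ is empty.

Fix a word and values of the parameters. A run $r$ on $[\alpha,\beta]$ *spans* $t$ if $\alpha\le e(t)$ and $t\le\beta$. In that case let $\tau(r,t)$ be the first $\tau\in T_t$ that minimizes $|\operatorname{supp}(r(\tau))\setminus Y_t|$, and put
$$\operatorname{free}(r,t)=\operatorname{supp}\big(r(\tau(r,t))\big)\setminus Y_t.$$
The run is *$d$-guided* if the following hold for every $t\in[\alpha,\beta]$.

- **(G1)** $\varphi$ certifies $r[\max(\alpha,e(t)),t]$.
- **(G2)** If $r$ spans $t$, then $|\operatorname{free}(r,t)|\le d$.

Every restriction of a $d$-guided run is $d$-guided. The next definition describes what can prevent us from decreasing $d$.

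**Definition 17.** A *$b$-ary pattern of height $h$* for a guide is a complete $b$-ary tree of height $h$, labelled as follows. Each leaf $\lambda$ carries a time $t_\lambda$ with $T_{t_\lambda}\ne\emptyset$. Each inner node $v$ carries a run $r_v$ that spans $t_\lambda$ for all leaves $\lambda$ below $v$. Two conditions are required.

- **(P1)** For each leaf $\lambda$, the $h$ residuals $r_v(t_\lambda)$, where $v$ ranges over the inner nodes above $\lambda$, are distinct.
- **(P2)** If leaves $\lambda$ and $\lambda'$ lie below different children of $v$, then $\operatorname{free}(r_v,t_\lambda)\cap\operatorname{free}(r_v,t_{\lambda'})=\emptyset$.

An interval *contains* the pattern if it contains the intervals of all its runs and all the intervals $[e(t_\lambda),t_\lambda]$.

A pattern of height $0$ is a single leaf. The times of the leaves need not be distinct or ordered.

**Lemma 18.** *For every $g$ there are $h\ge1$ and $b\ge2$ such that no guide of width $g$ has a $b$-ary pattern of height $h$, in any word.*

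**Proof.** Let $h=g\cdot N(m,g)+1$. A *colour* is a pair consisting of an $m$-element subset of $\{0,\dots,h-1\}$ and an orbit of $m$-tuples of residuals. Let $\chi$ be the number of colours, and let $b=\chi(mk+1)$. Suppose that a pattern exists.

Consider a leaf $\lambda$. More than $N(m,g)$ of the inner nodes $v$ above it have the same value of $\tau(r_v,t_\lambda)$. Call this time $\tau_\lambda$. Their runs are distinct at time $t_\lambda$ by (P1), so they are distinct at time $\tau_\lambda\le t_\lambda$.

By Lemma 12, the residuals of $m$ of these runs at time $\tau_\lambda$ form a sunflower $\bar p_\lambda$ whose petals avoid $Y_{t_\lambda}$. The petal that belongs to a node $v$ is thus contained in $\operatorname{free}(r_v,t_\lambda)$. List the entries of $\bar p_\lambda$ by the depth of their nodes. Colour $\lambda$ with the set of these $m$ depths and the orbit of $\bar p_\lambda$.

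Working upwards, give each inner node a colour shared by at least $mk+1$ of its children. Starting at the root, follow the root's colour down to a node $v$ at the largest of the $m$ depths named by that colour. Choose leaves $\lambda_0,\dots,\lambda_{mk}$ of that colour below distinct children of $v$. Number them so that $\tau_{\lambda_0}$ is the least of the times $\tau_{\lambda_i}$.

All the sunflowers $\bar p_{\lambda_i}$ come from the same $m$ runs, namely those of $v$ and of $m-1$ fixed ancestors of $v$. Therefore
$$\bar p_{\lambda_i}=\bar p_{\lambda_0}\cdot w(\tau_{\lambda_0},\tau_{\lambda_i}].$$
They also lie in one orbit. By Lemma 11 they lie in one strongly connected component. By (C1) they have the same core, and it has at most $mk$ elements.

By (P2), the petals that belong to $v$ in these $mk+1$ sunflowers are pairwise disjoint. So one of them is disjoint from the core. By Lemma 13, $m$ is a period, which is a contradiction. ∎

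### 5.4 Certifying guided runs

**Proposition 19.** *For every $d\ge0$ and every guide, some sound formula certifies all $d$-guided runs, in all words and for all values of the parameters.*

**Proof.** We use induction on $d$, for all guides at once. Let the guide $(T,Y,\varphi)$ have width $g$.

**The case $d=0$.** Define
$$X_t=\{q:\ \varphi(\tau,p,t,q)\text{ for some }\tau\in T_t\text{ and some }p\text{ with }\operatorname{supp}(p)\subseteq Y_t\}.$$
Since $\varphi$ is sound, $|X_t|\le\kappa g^{k+1}$.

Let $r$ be a $0$-guided run on $[\alpha,\beta]$. Let $t_0$ be the last time in this interval with $e(t_0)\le\alpha$. It exists because $e(\alpha)\le\alpha$. By (G1), $\varphi$ certifies $r[\alpha,t_0]$.

If $t_0<t\le\beta$, then $r$ spans $t$, and (G1) and (G2) give $r(t)\in X_t$. So it suffices to compose $\varphi$ with the formula of Lemma 15.

**The case $d\ge1$.** Take $h$ and $b$ from Lemma 18. From now on, "pattern" means a $b$-ary pattern for the given guide in which all runs are $d$-guided. We prove the following by induction on $i=0,\dots,h$.

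> $(*)_i$ Some sound formula $\psi_i$ certifies every $d$-guided run whose interval contains no pattern of height $i$.

By Lemma 18, $(*)_h$ is the assertion to be proved.

If $[\alpha,\beta]$ contains no pattern of height $0$, then $e(\beta)<\alpha$. By (G1) at time $\beta$, we can take $\psi_0=\varphi$.

Assume $(*)_i$, and put $\psi=\mathrm{id};\psi_i$. We construct a new guide for which the runs in $(*)_{i+1}$ are $(d-1)$-guided.

*Choosing a pattern for each time.* Let $s(t)$ be the largest $s$ such that $[s,t]$ contains a pattern of height $i$, if there is one. Then $[s(t)+1,t]$ contains no such pattern. Consequently,
$$\psi\text{ certifies every $d$-guided run on a subinterval of }[s(t),t].\tag{2}$$

Patterns of height $i$ whose runs are certified by $\psi$ have codes of bounded length. The set of these codes is definable, since (G1), (G2), (P1) and (P2) can be expressed for certified runs. By (2), every pattern of height $i$ in $[s(t),t]$ is of this kind. So $s(t)$ is also the largest $s$ for which $[s,t]$ contains a pattern of this kind, and hence it is definable.

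Let $\Pi_t$ be the pattern of height $i$ in $[s(t),t]$ with the least code. It is definable as well.

*The new guide.* We add parameters that name a set $Z$ of at most $kb^{i+1}$ values. If $s(t)$ does not exist, put $T'_t=Y'_t=\emptyset$. Otherwise put
$$T'_t=\{s(t)\}\cup\bigcup_\lambda\big(T_{t_\lambda}\cup\{t_\lambda\}\big),$$
$$Y'_t=Z\cup\bigcup_\lambda Y_{t_\lambda}\cup\bigcup_{\lambda,v}\operatorname{supp}\big(r_v(t_\lambda)\big).$$
Here $\lambda$ ranges over the leaves of $\Pi_t$, and $v$ ranges over the inner nodes above $\lambda$.

These sets are definable and of bounded size, so $(T',Y',\psi)$ is a guide. Its function $e'$ satisfies $e'(t)=s(t)$ when $s(t)$ exists, and $e'(t)=-1$ otherwise.

Let $r$ be a $d$-guided run for the old guide, on an interval $[\alpha,\beta]$ that contains no pattern of height $i+1$. We show that, for a suitable $Z$, it is $(d-1)$-guided for the new guide. Below, $\operatorname{free}$ and $\tau$ always refer to the old guide.

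*Condition (G1).* If $s(t)$ exists, this follows from (2). Otherwise $[\alpha,t]$ contains no pattern of height $i$, and it follows from $(*)_i$.

*Condition (G2).* Consider the times $t\in[\alpha,\beta]$ with $s(t)\ge\alpha$. For such $t$, the interval $[\alpha,\beta]$ contains $\Pi_t$. So, for the old guide, $r$ spans the times of all leaves of $\Pi_t$.

Suppose that $r(t_\lambda)=r_v(t_\lambda)$ for some leaf $\lambda$ of $\Pi_t$ and some inner node $v$ above it. Then $t_\lambda\in T'_t$ and $\operatorname{supp}(r(t_\lambda))\subseteq Y'_t$. So (G2) holds at $t$, whatever $Z$ is.

Call the remaining times *separated*. For a separated time $t$, put
$$V_t=\bigcup_{\lambda\text{ a leaf of }\Pi_t}\operatorname{free}(r,t_\lambda).$$
This set has at most $kb^i$ elements.

There is no sequence $t_1,\dots,t_b$ of separated times, even with repetitions, such that $V_{t_j}\cap V_{t_{j'}}=\emptyset$ for all $j\ne j'$. Given such a sequence, we could place $\Pi_{t_1},\dots,\Pi_{t_b}$ below a new root labelled $r$. Condition (P1) would hold because the times are separated. Condition (P2) would hold at the root because the sets $V_{t_j}$ are disjoint. The result would be a pattern of height $i+1$ in $[\alpha,\beta]$.

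It follows that each $V_t$ is nonempty, and that a maximal family of pairwise disjoint sets $V_t$ has fewer than $b$ members. Let $Z$ be the union of such a family. Then $|Z|\le kb^{i+1}$, and $Z$ meets every $V_t$.

For a separated $t$, choose a leaf $\lambda$ of $\Pi_t$ such that $\operatorname{free}(r,t_\lambda)$ meets $Z$. The time $\tau=\tau(r,t_\lambda)$ lies in $T'_t$, and
$$\operatorname{supp}(r(\tau))\setminus Y'_t\ \subseteq\ \operatorname{free}(r,t_\lambda)\setminus Z.$$
The right-hand side has at most $d-1$ elements. This proves (G2).

The induction hypothesis for $d-1$, applied to the new guide, now gives $\psi_{i+1}$. ∎

**Proof of Theorem 14.** Take the guide with $T_t=\{t\}$, $Y_t=\emptyset$ and $\varphi=\mathrm{id}$. Every run is $k$-guided. By Proposition 19, some sound formula $\Phi$ certifies all runs.

The residual $L$ has empty support. So a nonempty word $w$ belongs to $L$ exactly when $\Phi(0,L,|w|,q)$ holds for some residual $q$ that contains the empty word. This last property of $q$ is permutation-invariant, so the whole condition is expressed by a sentence. The empty word is handled by a separate clause. ∎

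This completes the proofs of Theorems 6 and 7.

## 6 Complexity of first-order definability

We now consider the following problem.

**Definability problem.** Given a DRA $\mathcal A$, is $L(\mathcal A)$ definable in FO?

**Theorem 20.** *The definability problem is EXPSPACE-complete.*

For the upper bound, we show that only periods of at most exponential size need to be examined.

**Lemma 21.** *If $L$ has a period $n>N(2,2k)$, then $2$ is a period of $L$.*

**Proof.** Let $u$ cyclically permute the distinct residuals $p_0,\dots,p_{n-1}$, with indices taken modulo $n$. Let $Y$ be the set of values that lie in the supports of at least $n/2$ of them. Then $|Y|\le2k$. By Lemma 12, there is a sunflower $\bar p=(p_i,p_j)$ whose petals avoid $Y$.

All pairs $(p_{i+l},p_{j+l})$ lie in $C(\bar p)$. By (C1), a value in $\operatorname{core}(\bar p)$ belongs to $\operatorname{supp}(p_{i+l})\cup\operatorname{supp}(p_{j+l})$ for every $l$. It therefore belongs to $Y$. So the petals avoid the core, and Lemma 13 applies. ∎

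**Proof of Theorem 20.** We can test whether a given $n$ is a period in space polynomial in $n$ and the size of $\mathcal A$, as follows.

1. Guess configurations $c_0,\dots,c_{n-1}$. Check that they are reachable and that they accept distinct languages.
2. Guess a word letter by letter, and run $\mathcal A$ on it from all the $c_i$.
3. Check, for each $i$, that the configuration reached from $c_i$ accepts the same language as $c_{(i+1)\bmod n}$.

We store only the states and the equalities between the at most $2nk$ values in the original and current configurations. The next input value is either one of these or a new one. Reachability of a configuration and inequivalence of two configurations are tested by the same kind of search in polynomial space. Savitch's theorem removes the nondeterminism.

By Theorem 6 and Lemma 21, $L(\mathcal A)$ is definable in FO exactly when it has no period $n$ with
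$$2\le n\le|Q|\,(k+1)^k\,(4k^2)^k.$$
This gives the upper bound. The lower bound is proved in Appendix B. ∎

## 7 Concluding remark

For deterministic register automata, the three points of Section 1 now read as follows.

1. *Models.* Pebble automata accept exactly those DRA languages that have finitely many periods. All other DRA languages have every positive integer as a period.
2. *Definability.* First-order logic defines exactly the aperiodic DRA languages. Equivalently, a DRA language is in FO as soon as its restriction to each finite set of values is star-free.
3. *Effectiveness.* First-order definability is EXPSPACE-complete.

We have not settled whether it is decidable that a given DRA has an equivalent PA. Theorem 7 and the period test of Section 6 show only that this property is semi-decidable. It would also be interesting to characterize the DRA languages accepted by weak PA and by top view weak PA.

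## Appendix A. Equivalence between PA and FO+Reg

### A.1 From formulas to automata

A PA evaluates a formula recursively, with pebbles marking the free variables. For an atomic formula, it passes a new pebble over the word. This pebble detects the order of the marked positions, their labels, and the equalities between their values. Boolean connectives are handled in the finite control.

For a regular quantifier, the automaton moves a new pebble from left to right. At each position it evaluates the subformulas and updates the product in the finite control. The number of pebbles depends only on the formula.

### A.2 From automata to formulas

Number the pebbles $1,\dots,l$ from the bottom of the stack, and fix the positions of pebbles $1,\dots,i-1$. The *behaviour* $B_i$ records the following for each state in which pebble $i$ may start at the left end:

- whether the automaton can accept before lifting pebble $i$;
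- which states it can enter when it first lifts pebble $i$.

There are finitely many possible behaviours. We show, by downward induction on $i$, that each possible value of $B_i$ is defined by a formula in the positions of the lower pebbles. Pebbles on end markers are handled by a finite case distinction.

Annotate each position $z$ with its label and its comparisons with the lower pebbles. If $i<l$, also annotate it with the value of $B_{i+1}$ when pebble $i$ is at $z$. These annotations come from a finite alphabet and are definable by induction.

On the annotated word, pebble $i$ acts as an ordinary two-way nondeterministic finite automaton, with its calls to pebble $i+1$ replaced by stationary moves. Such automata accept only regular languages; see [Var89]. So each value of $B_i$ is a regular property of the annotated word, and a regular quantifier expresses it. Finally, $B_1$ determines acceptance. ∎

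## Appendix B. The lower bound of Theorem 20

The reduction is a succinct version of the prime-cycle construction of Cho and Huynh [CH91]. Let $M$ be a deterministic Turing machine that decides an EXPSPACE-complete problem. On the given input it uses the cells $0,\dots,2^n-1$, where $n$ is polynomial in the length of the input.

### B.1 A finite automaton of exponential size

We define a deterministic finite automaton $\mathcal B$. Its states are a start state, a sink, and the tuples $(p,i,\gamma,s,j)$. Here $p$ is a prime with $2^n\le p\le2^{n+1}$, $0\le i<p$, $\gamma$ is a tape symbol, $s$ is a state of $M$, and $j$ is a head position. Such a tuple monitors cell $i$, whose content is $\gamma$. It is accepting if $i=0$.

Let $\iota(p,i)$ be the tuple that describes the initial configuration of $M$, with cells beyond the tape regarded as blank. There are three kinds of letters.

- A prime $p$ in the above range leads from the start state to $\iota(p,0)$.
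- A letter $(s,j,\gamma')$ claims that $M$ is in state $s$ and reads $\gamma'$ at position $j$. It applies to $(p,i,\gamma,s,j)$ if $j\ne i$ or $\gamma'=\gamma$, provided that $M$ has a corresponding move within its tape. The components $s$ and $j$ are updated by this move. So is $\gamma$, if the move is made at cell $i$.
- The letter $\#$ applies when $s$ is an accepting state of $M$. It leads to $\iota(p,(i+1)\bmod p)$.

All other transitions go to the sink.

If $M$ accepts, let $v$ list the steps of its computation. Then $\mathcal B$ accepts $p\,(v\#)^l$ exactly when $p$ divides $l$.

Conversely, suppose that a word $u$ cyclically permutes two or more states of $\mathcal B$. These states are tuples with the same $p$. We show that $M$ accepts.

Assume first that $u$ contains no $\#$. Then $i$ is constant along the cycle, and the first letter of $u$ determines $s$ and $j$. The symbol $\gamma$ is either unchanged by $u$, or determined by the first letter of $u$ that refers to cell $i$. So all states on the cycle are equal, a contradiction.

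Thus $u$ contains $\#$. A cyclic rotation of $u$ has a cycle of the same length, so we may assume that $u$ ends with $\#$. The states on the cycle then have the form $\iota(p,i)$, and $u$ adds a nonzero constant to $i$ modulo $p$. Since $p$ is prime, every $i$ occurs. The prefix of $u$ up to the first $\#$ therefore passes the checks for all cells. So it is an accepting computation of $M$.

### B.2 Simulation by a DRA

Code the states and letters of $\mathcal B$ by bit strings of polynomial length. The start state is coded by zeros, and invalid letter codes lead to the sink. Since primality is decidable in polynomial time [AKS04], we can construct in polynomial time a Boolean circuit that computes the next state and whether it is accepting.

The DRA $\mathcal A$ has a Boolean variable for each input and each gate of this circuit, and three registers for each variable $z$. In an initial phase it reads pairwise distinct values $a_z,b_z$ and keeps them permanently in the first two registers of $z$. The third register holds $a_z$ for true and $b_z$ for false. Initially all variables are false.

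To read $z$, the automaton consumes a position with value $a_z$ and checks whether the third register matches. To write $z$, it consumes two positions with values $a_z$ and $b_z$, and stores the appropriate one. The sequence of values consumed is thus independent of the contents of the variables.

After the initial phase, $\mathcal A$ repeats a fixed loop.

1. Load a letter of $\mathcal B$ from bits given in the labels.
2. Evaluate the gates.
3. Copy the outputs to the state variables, and reset all other variables.

Every label includes its step number in the loop, and any unexpected letter leads to the sink of $\mathcal A$. Between iterations the control remembers only whether the state of $\mathcal B$ is accepting. The automaton accepts at such a point if it is. At most two registers ever hold the same value, so the transition table has polynomial size.

Once the values $a_z,b_z$ are fixed, each letter of $\mathcal B$ has a unique encoding as a data word, and this encoding does not depend on the state of $\mathcal B$. If $M$ accepts, the encodings of the words $p\,(v\#)^l$ show, by Lemma 3, that $L(\mathcal A)$ is not aperiodic.

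Conversely, suppose that $L(\mathcal A)$ is not aperiodic. For some $x$ and $u$, the finitely many configurations reached after the words $xu^l$ then end in a cycle of length at least two. This cycle lies neither in the initial phase nor in the sink.

The first label of $u$ fixes the step number of all configurations on the cycle. So $|u|$ is a multiple of the length of the loop, and after a rotation we may assume that $u$ consists of complete iterations. Between iterations, the configuration is determined by the fixed values and the state of $\mathcal B$. Hence some word cyclically permutes two or more states of $\mathcal B$, and $M$ accepts.

By Theorem 6, $L(\mathcal A)$ is definable in FO if and only if $M$ rejects. Since EXPSPACE is closed under complement, the lower bound follows. ∎
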